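\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Mr}{\mathcal{M}_{\mathbf r}}
\newcommand{\Dev}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Random cocycles with singular components]{Random linear cocycles with singular components:\\ sharp large deviations}
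\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a linear cocycle over a Bernoulli or Markov shift in finitely many symbols, with matrices of any size and any ranks. We prove that it satisfies exponential large deviations estimates if and only if one of its leading irreducible factors has positive lower spectral radius. When this fails, we relate the speed of the deviations to the length of the shortest very small product. For any prescribed ranks, outside a set of Hausdorff codimension at least one, we obtain the optimal bound $Ce^{-c\ep^2n}$ and a nondegenerate central limit theorem.
\end{abstract}

\maketitle

\section{Introduction and statements}

Draw real $d\times d$ matrices $g_1,g_2,\ldots$ from a finite list, either independently or along a Markov chain. By the theorem of Furstenberg and Kesten~\cite{FK60}, $\frac1n\log\norm{g_n\cdots g_1}$ converges almost surely to a constant $L_1\in[-\infty,\infty)$, the first Lyapunov exponent. Two basic questions concern the fluctuations around this limit: how strong a large deviations type (LDT) estimate is available, and whether there is a central limit theorem (CLT).

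For invertible matrices, exponential LDT estimates go back to Le Page~\cite{LP82} and Bougerol~\cite{Bou88}, under irreducibility and contraction hypotheses. Duarte and Klein~\cite{DK20} treated reducible two dimensional cocycles. Barrientos and Malicet~\cite{BM26} recently obtained a bound $Ce^{-c\ep^2n}$ and a CLT for independent products in any dimension with a simple top exponent. Singular matrices bring a new obstruction, since a short product can be extremely small, or zero.

\smallskip

Let $\mathscr A=\{1,\ldots,k\}$ with $k\ge2$. Let $P=(p_{ij})$ be a primitive stochastic matrix, where $p_{ij}$ is the probability of the transition $j\to i$, and let $\Pp$ be the stationary Markov measure on $\mathscr A^\Z$. Bernoulli measures are a particular case. A tuple $\uA=(A_1,\ldots,A_k)\in\Mat_d(\R)^k$ defines a random cocycle with iterates $A^n(\omega)=A_{\omega_n}\cdots A_{\omega_1}$. When $L_1>-\infty$ we put
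$$\Dev_n(\ep):=\Big\{\,\Big|\frac1n\log\norm{A^n}-L_1\Big|>\ep\Big\}.$$
Given $\mathbf r=(r_1,\ldots,r_k)$ with $1\le r_i\le d$, the tuples with $\rank A_i=r_i$ for all $i$ form an analytic manifold $\Mr$.

Duarte, Dur\~aes, Graxinha and Klein~\cite{DDGK1,DDGK2} studied the case $d=2$, with both ranks present and all determinants nonnegative. They proved in~\cite[Theorem 1.1]{DDGK2} that Lebesgue almost every such cocycle satisfies
$$\Pp(\Dev_n(\ep))\le Ce^{-c_0(\ep)n^{1/3}}.$$
They also proved a CLT for almost every such cocycle, assuming in the Markov case that the invertible symbols form a mixing subshift. Our first two results give the optimal bound and remove all of these restrictions.

\begin{theorem}\label{thm:typical}
For all $d$ and $\mathbf r$ there is a set $\mathscr N\subset\Mr$, of Hausdorff dimension at most $\dim\Mr-1$, with the following property. For every $\uA\in\Mr\setminus\mathscr N$ and every primitive $P$ we have $L_1>-\infty$, and there are $C,c>0$ such that
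\begin{equation}\label{hoeffding}
\Pp(\Dev_n(\ep))\le Ce^{-c\ep^2n}\qquad\text{for all } n\ge1,\ \ep>0 .
\end{equation}
The same conclusion holds for every cocycle with algebraic entries and no vanishing admissible product.
\end{theorem}

\begin{theorem}\label{thm:clt}
The set $\mathscr N$ can be chosen so that, for every $\uA\in\Mr\setminus\mathscr N$ and every primitive $P$, there is $\sigma>0$ with
$$\frac{\log\norm{A^n}-nL_1}{\sigma\sqrt n}\stackrel{d}{\to}\mathcal N(0,1).$$
Moreover, there is $C$ such that $\Pp(\Dev_n(\ep))\ge e^{-C\ep^2n}$ for all small $\ep$ and all $n\ge n_0(\ep)$. Thus the exponent in~\eqref{hoeffding} has the right order in both $n$ and $\ep$.
\end{theorem}

Theorem~\ref{thm:typical} comes from a criterion which applies to each individual cocycle. We state it in a slightly larger class, which is stable under the reductions we need.

A \emph{graph cocycle} $B$ lives on a finite, strongly connected directed graph, with multiple edges allowed. Each vertex $x$ carries a Euclidean space $E_x$. Each edge $a\colon x\to y$ carries a linear map $B_a\colon E_x\to E_y$ and a probability $p_a>0$, and the probabilities of the edges leaving any vertex add up to one. For a path $w=a_1\cdots a_n$ we put $|w|=n$ and $B_w=B_{a_n}\cdots B_{a_1}$. The path is \emph{null} if $B_w=0$. We write $\Pp$ for the law of the stationary walk and $B^n$ for the product along its first $n$ steps.

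A Markov cocycle is a graph cocycle with vertex set $\mathscr A$, in which the edge $j\to i$ carries $A_i$. A Bernoulli cocycle can also be presented with a single vertex. Multiplying all matrices by one constant does not change $\Dev_n(\ep)$, so \emph{we always assume that every edge has norm at most $1/e$.}

A family of subspaces $W_x\subset E_x$ is \emph{invariant} if $B_aW_x\subset W_y$ for all $a\colon x\to y$. A cocycle whose fibers are not all zero is \emph{irreducible} if it has only the two trivial invariant families. A maximal chain of invariant families puts any cocycle $A$ in block triangular form. The diagonal blocks are irreducible, and we call them the \emph{factors} of $A$. The exponent $L_1(A)$ is the largest of their exponents (see Section~\ref{general}), and the factors which attain it are called \emph{leading}.

\begin{definition}
A cocycle $B$ is \emph{Diophantine} if there is $C$ such that $\norm{B_w}\ge e^{-C|w|}$ for all nonempty paths $w$. Equivalently, its lower spectral radius $\inf_w\norm{B_w}^{1/|w|}$ is positive.
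\end{definition}

\begin{theorem}\label{thm:criterion}
Let $A$ be a graph cocycle with $L_1>-\infty$.
\begin{enumerate}
\item[(a)] The probability $\Pp(\Dev_n(\ep))$ decays exponentially in $n$ for every $\ep>0$ if and only if some leading factor is Diophantine.
\item[(b)] If every leading factor is Diophantine, then~\eqref{hoeffding} holds.
\end{enumerate}
\end{theorem}

In many cases, including all the cocycles considered in~\cite[Theorem 1.1]{DDGK2}, there is no need to find the factors.

\begin{corollary}\label{cor:rankone}
Suppose that $A$ is irreducible, or that one of its matrices has rank one. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is Diophantine;
\item[(ii)] $L_1>-\infty$ and~\eqref{hoeffding} holds;
\item[(iii)] $L_1>-\infty$ and $\Pp(\Dev_n(\ep))$ decays exponentially for every $\ep>0$.
\end{enumerate}
\end{corollary}

When the estimates are not exponential, their speed is governed by
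$$\ell_B(t):=\min\big\{|w|\colon\norm{B_w}\le e^{-t}\big\},\qquad t>0,$$
where $w$ ranges over nonempty paths.

\begin{theorem}\label{thm:speed}
Let $A$ be a graph cocycle with $L_1>-\infty$.
\begin{enumerate}
\item[(a)] If $B$ is a leading factor and $\ell_B(n)/\log n\to\infty$, then for each $\ep>0$ there is $c>0$ such that $\Pp(\Dev_n(\ep))\le e^{-c\,\ell_B(n)}$ for large $n$.
\item[(b)] Suppose that no leading factor is Diophantine, and let $\ell$ be the maximum of $\ell_B$ over the leading factors. Then $\ell(n)=o(n)$, and there are $\ep_0,C>0$ such that $\Pp(\Dev_n(\ep_0))\ge e^{-C\ell(n)}$ for large $n$.
\end{enumerate}
\end{theorem}

Suppose that there is a single leading factor $B$ and that it is not Diophantine. If $\ell_B(n)/\log n\to\infty$, then $-\log\Pp(\Dev_n(\ep))\asymp\ell_B(n)$ for small $\ep$. Otherwise the probability is at least polynomially large along a subsequence, and in that regime we prove only the lower bound. Example~\ref{example} shows that for each $\alpha\in(0,1)$ there is a $2\times2$ cocycle whose best power speed is $n^\alpha$. Table~\ref{table} summarizes these results.

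\begin{table}[h]
\begin{tabular}{|l||c|c|}
\hline
 & \cite{DDGK2} & This paper\\
\hline\hline
Matrices & $2\times2$, $\det\ge0$ & any size and ranks\\
\hline
Typical LDT & $Ce^{-c_0(\ep)n^{1/3}}$ & $Ce^{-c\ep^2n}$, optimal\\
\hline
Exceptional set & measure zero & codimension $\ge1$\\
\hline
Given cocycle & --- & Theorems~\ref{thm:criterion}, \ref{thm:speed}\\
\hline
\end{tabular}
\medskip
\caption{Large deviations with singular components.}\label{table}
\end{table}

A matrix of rank one resets the projective dynamics, and this renewal structure underlies~\cite{DDGK2}. In general there is no such structure, and the Diophantine condition says nothing about the smaller singular values. We work with norms only. We show that a random product can be cut, near any prescribed times, at places where its norm is almost multiplicative.

The cuts are made with a Schottky set, an idea which goes back to Abels, Margulis and Soifer~\cite{AMS95} and was used for large deviations in~\cite{BMSS}. The way we insert this set into the walk is taken from Gou\"ezel's pivoting method~\cite{Gou22}. The closest work in method is by P\'eneau~\cite{Pen24}, who applied pivoting to strongly irreducible, proximal, possibly singular matrices and proved deviations estimates for the ratio of the first two singular values. His two-sided notion of strong irreducibility is the one we use. In~\cite{Pen26} he estimated the failure of additivity of the log-norm for invertible matrices. Deriving variance bounds from almost additivity is an idea of Mathieu and Sisto~\cite{MS20}. For the lower spectral radius see~\cite{BoMo15}, and for its generic properties on low rank pairs see Morris~\cite{Mor15}.

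\smallskip

In Section~\ref{irreducible} we reduce irreducible cocycles to strongly irreducible ones and describe the cutting procedure. Section~\ref{ldt} contains the proofs of Theorems~\ref{thm:criterion} and~\ref{thm:speed}. In Section~\ref{typical} we verify the criterion by eliminating parameters, prove the CLT and give the example.

\section{Irreducible cocycles}\label{irreducible}

\subsection{Notations}
The letters $C,c$ denote positive constants which may depend on the cocycle and change from line to line. Let $\kappa$ be the number of vertices and $p_*=\min_ap_a$. Any vertex can be reached from any other in at most $\kappa$ steps. The law $\Pp_x$ of the walk started at $x$ satisfies $\Pp_x\le C\,\Pp$. Every path is almost surely traversed, so a cocycle with a null path has $L_1=-\infty$.

The path $uv$ is $u$ followed by $v$, and a \emph{loop} is a closed path. The \emph{depth} of a path is $D(w):=-\log\norm{B_w}$, and the empty path has depth $0$. We have
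$$D(uv)\ge D(u)+D(v),\qquad D(w)\ge|w| .$$
In particular, a path is at least as deep as any of its subpaths. The function $\Phi(n):=\max_{|w|=n}D(w)$ is nondecreasing, and $\ell=\ell_B$ satisfies $\ell(n)\le n$. Joining copies of a nonempty path $w$ by short paths gives
\begin{equation}\label{repeat}
\ell(t)\le\Big(1+\frac t{D(w)}\Big)(|w|+\kappa).
\end{equation}
Hence $\ell(Kt)\le C_K\,\ell(t)$ for each $K$. It also follows that $\ell(t)=o(t)$ if $B$ is not Diophantine. If $B$ is Diophantine, then $\ell(t)\ge ct$.

\subsection{Reduction to strong irreducibility}

\begin{definition}\label{def:si}
An irreducible cocycle $B$ without null paths is \emph{strongly irreducible} if it has a vertex $o$ with the following property. For every nonzero $\xi\in E_o$, neither $\{B_\gamma\xi\}$ nor $\{B_\gamma^T\xi\}$ is contained in a finite union of proper subspaces of $E_o$. Here $\gamma$ ranges over the loops at $o$, including the empty one.
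\end{definition}

\begin{lemma}\label{lem:lift}
Let $B$ be irreducible and without null paths. There are a strongly irreducible cocycle $\tilde B$, over some other graph, and a constant $C$ such that
\begin{enumerate}
\item[(i)] $\Pp(\norm{B^n}<t)\le\tilde\Pp(\norm{\tilde B^n}<t)$ for all $n\ge1$, $t>0$;
\item[(ii)] $\Pp(\norm{B^n}>Ct)\le C\,\tilde\Pp(\norm{\tilde B^n}>t)$ for all $n\ge1$, $t>0$;
\item[(iii)] $\ell_B(t)\le C\ell_{\tilde B}(t)$ for all $t\ge1$.
\end{enumerate}
In particular $L_1(\tilde B)=L_1(B)$, and $\tilde B$ is Diophantine if $B$ is.
\end{lemma}

\begin{proof}
The relation (i)--(iii) is reflexive and transitive. We argue by induction on $\min_x\dim E_x$, which is positive because there are no null paths. Let $o$ attain this minimum, and suppose that the property in Definition~\ref{def:si} fails at $o$. This cannot happen when $\dim E_o=1$. It suffices to find an irreducible $\tilde B$ without null paths which satisfies (i)--(iii) and has a fiber of smaller dimension.

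Reverse the edges, transpose the matrices and use the time-reversed walk. This operation preserves irreducibility, the law of $\norm{B^n}$ and the function $\ell$. So we may assume that, for some $\xi\ne0$, the orbit $\{B_\gamma\xi\}$ lies in a finite union of proper subspaces.

Let $Z_x$ be the smallest finite union of subspaces of $E_x$ containing $B_w\xi$ for all paths $w$ from $o$ to $x$. It exists by the descending chain condition for algebraic sets. By minimality, $B_aZ_x\subset Z_y$ for each $a\colon x\to y$. The spans of the $Z_x$ form a nonzero invariant family, so no $Z_x$ is $\{0\}$. Let $\mathcal W_x$ be the finite set of maximal subspaces contained in $Z_x$. For $W\in\mathcal W_x$, the subspace $B_aW$ lies in some element of $\mathcal W_y$. Choose one and call it $aW$.

Form a graph on the pairs $(x,W)$, with one edge $(x,W)\to(y,aW)$ of probability $p_a$ for each $a\colon x\to y$. Keep one strongly connected component from which no edge exits. A path of the old graph has exactly one lift from each vertex lying above its starting point. The maps $B_a|_W$ define a cocycle over the new graph. Let $(\tilde E_{x,W})$ be a minimal nonzero invariant family for it, and let $\tilde B$ be the restriction to this family. Then $\tilde B$ is irreducible, and its fibers above $o$ are proper subspaces of $E_o$.

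The sums $\sum_W\tilde E_{x,W}$ form a nonzero invariant family for $B$, so they equal $E_x$. Therefore
\begin{equation}\label{lifts}
\max_{\tilde w}\norm{\tilde B_{\tilde w}}\le\norm{B_w}\le C\max_{\tilde w}\norm{\tilde B_{\tilde w}},
\end{equation}
where $\tilde w$ ranges over the lifts of $w$. The stationary walk upstairs projects onto the stationary walk downstairs, and $\Pp(w)\le C\,\tilde\Pp(\tilde w)$ for each lift. This gives (i) and (ii).

Now let $\tilde u$ be a nonempty path upstairs, and list the vertices above $o$ as $\tilde x_1,\ldots,\tilde x_m$. Starting from the empty path $w_0$ at $o$, define $w_i$ as follows. Lift $w_{i-1}$ from $\tilde x_i$, continue by a shortest path to the start of $\tilde u$, follow $\tilde u$, and project down. Every lift of $w_m$ contains $\tilde u$, and $|w_m|\le C|\tilde u|$. By~\eqref{lifts}, $\norm{B_{w_m}}\le C\norm{\tilde B_{\tilde u}}$. Hence $\tilde B$ has no null paths, and $\ell_B(t)\le C\ell_{\tilde B}(t+C)\le C'\ell_{\tilde B}(t)$ for $t\ge1$.
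\end{proof}

\subsection{Cutting loops}
For the rest of this section $B$ is strongly irreducible and $o$ is as in Definition~\ref{def:si}.

\begin{lemma}\label{lem:schottky}
There are a constant $C_0$ and loops $\zeta_1,\ldots,\zeta_M$ at $o$, of a common length $N_0\ge1$, with the following property. To each path $u$ ending at $o$ and each path $v$ starting at $o$ one can assign sets $I^-(u),I^+(v)\subset\{1,\ldots,M\}$, each with at most $M/16$ elements, so that
\begin{equation}\label{cut}
D(u\zeta_jv)\le D(u)+D(v)+C_0\qquad\text{if } j\notin I^-(u)\cup I^+(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the closure of the set of nonnegative multiples of the matrices $B_\gamma$, where $\gamma$ is a nonempty loop at $o$. It is a semigroup. Let $r$ be the least rank of a nonzero element of $\mathcal S$, and let $\mathcal K$ be the set of its elements of rank $r$ and norm one. This set is compact. So there is $c>0$ such that
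\begin{equation}\label{conformal}
\norm{g\xi}\ge c\norm g\norm\xi\qquad\text{for } g\in\mathcal S \text{ of rank } r \text{ and } \xi\perp\ker g .
\end{equation}

\emph{Step 1.} We claim that for all $\pi\in\mathcal K$, all paths $v$ starting at $o$ and all linear maps $h$ into $E_o$,
\begin{equation}\label{rankonelike}
\norm{B_v\pi h}\ge c_1\norm{B_v\pi}\,\norm{\pi h}.
\end{equation}
The spaces $\bigcap_z\ker B_z\subset E_x$, where $z$ ranges over the paths from $x$ to $o$, form an invariant family. It vanishes at $o$, hence everywhere. So there is $c'>0$ such that every linear map $f$ into any $E_x$ satisfies $\norm{B_zf}\ge c'\norm f$ for some path $z$ from $x$ to $o$.

Apply this to $f=B_v\pi$, which we may assume is nonzero. Then $g=B_zB_v\pi$ is a nonzero element of $\mathcal S$, so it has rank $r$ and $\ker g=\ker\pi$. Any vector in the range of $\pi$ has the form $\pi\xi$ with $\xi\perp\ker\pi$. By~\eqref{conformal},
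$$\norm{B_v\pi\xi}\ge\norm{g\xi}\ge cc'\norm{B_v\pi}\norm\xi\ge cc'\norm{B_v\pi}\norm{\pi\xi},$$
which proves the claim.

\emph{Step 2.} Put $d_o=\dim E_o$ and $M=16d_o$. We construct $\pi_1,\ldots,\pi_M\in\mathcal K$ such that
\begin{itemize}
\item any $d_o$ of the ranges span $E_o$;
\item any $d_o$ of the kernels intersect trivially;
\item $\pi_i\pi_j\ne0$ for $i\ne j$.
\end{itemize}
Fix $\pi\in\mathcal K$ and suppose that the $\pi_i$ with $i<j$ have been chosen. By strong irreducibility there is a loop $\gamma$ such that $B_\gamma\Range\pi$ is contained in none of the following: $\{0\}$, the kernels of these $\pi_i$, and the proper subspaces which are sums of some of their ranges. Choose $\gamma'$ so that $B_{\gamma'}^T\Range\pi^T$ has the same property relative to the $\pi_i^T$.

The elements $B_\gamma\pi$ and $\pi B_{\gamma'}$ of $\mathcal S$ are nonzero, so they have rank $r$. Hence $B_\gamma\pi B_{\gamma'}$ has range $B_\gamma\Range\pi$, and its transpose has range $B^T_{\gamma'}\Range\pi^T$. Let $\pi_j$ be its normalization. Along any increasing list of indices, the partial sums of the ranges grow strictly until they fill $E_o$. The same holds for the transposes. The three properties follow.

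\emph{Step 3.} Read indices modulo $M$. Since $\pi_j\pi_{j+1}$ is nonzero, it has rank $r$, so $\pi_j$ maps $\Range\pi_{j+1}$ isomorphically onto $\Range\pi_j$. Thus $\pi_j\pi_{j+1}\cdots\pi_{j+M-1}$ has the range of $\pi_j$ and the kernel of $\pi_{j-1}$. Let $\Pi_j\in\mathcal K$ be its normalization.

For any set $J$ of $d_o$ indices, $\max_{j\in J}\norm{\Pi_j\xi}$ and $\max_{j\in J}\norm{\Pi_j^T\xi}$ are norms on $E_o$. Hence, for a small $\delta>0$ independent of $u$ and $v$, the sets
\begin{align*}
I^-(u)&:=\{j\colon\norm{\Pi_jB_u}<\delta\norm{B_u}\},\\
I^+(v)&:=\{j\colon\norm{B_v\Pi_j}<\delta\norm{B_v}\}
\end{align*}
have fewer than $d_o$ elements. For $j$ outside both sets, \eqref{rankonelike} gives $\norm{B_v\Pi_jB_u}\ge c_1\delta^2\norm{B_v}\norm{B_u}$.

Approximate each $\pi_i$ by a multiple of some $B_{\gamma_i}$, and let $\zeta_j$ be the loop with $B_{\zeta_j}=B_{\gamma_j}\cdots B_{\gamma_{j+M-1}}$. These loops all have the same length. If the approximations are close enough, $B_{\zeta_j}/\norm{B_{\zeta_j}}$ is within $c_1\delta^2/2$ of $\Pi_j$, and~\eqref{cut} follows.
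\end{proof}

\subsection{Cutting a random path}\label{cutting}
Fix times $0=t_0<\cdots<t_m=n$. They divide the first $n$ steps $w$ of the walk into \emph{blocks} $w_1,\ldots,w_m$. We wish to bound the defect
$$\Delta:=D(w)-\sum_{j=1}^mD(w_j)\ \ge0 .$$
Everything below holds under $\Pp_x$ for each $x$, and hence under $\Pp$.

Put $H=N_0+\kappa\ge2$. Divide each block into consecutive \emph{windows} of length $H$, followed by a remainder of length less than $H$. Number all the windows from left to right. For each vertex $x$, fix a path $\alpha_x$ from $x$ to $o$ and a path $\alpha'_x$ starting at $o$, with $|\alpha_x|+|\alpha'_x|=\kappa$. Let $\theta=p_*^H/2$.

The law of $H$ steps from $x$ dominates $\theta$ times the law of $\alpha_x\zeta_J\alpha'_x$, where $J$ is uniform in $\{1,\ldots,M\}$. We may therefore sample the walk as follows. The windows are independently declared \emph{open} with probability $\theta$. If window $i$ is open and is entered at $x$, the walk follows $\alpha_x\zeta_{J_i}\alpha'_x$. In the other windows it follows the complementary law. The vertex at which an open window ends does not depend on $J_i$. So, conditionally on all the other data, which we call the \emph{skeleton}, the $J_i$ are independent and uniform.

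For $0\le b<i$ we define the \emph{test of window $i$ with reference $b$}. It fails if window $i$ is not open. Otherwise let $v$ be the whole part of $w$ after the loop $\zeta_{J_i}$. Let $u$ be the part of $w$ between the loops $\zeta_{J_b}$ and $\zeta_{J_i}$. If $b=0$ or window $b$ is not open, let $u$ start at time $0$ instead. The test passes if $J_i\notin I^-(u)\cup I^+(v)$, and fails otherwise.

Write $1-\theta/2=e^{-3\beta}$, where $\beta>0$.

\begin{lemma}\label{lem:tests}
Fix a set $F$ of windows and a reference for each of them. The probability that all of these tests fail is at most $e^{-3\beta|F|}$.
\end{lemma}

\begin{proof}
Condition on the skeleton, and suppose that $F$ contains $s$ open windows. If all of them fail, they can be partitioned into sets $F^-$ and $F^+$, where $J_i\in I^-(u)$ for $i\in F^-$ and $J_i\in I^+(v)$ for $i\in F^+$. Fix such a partition.

The set $I^-(u)$ depends only on the $J_{i'}$ with $i'<i$. Revealing the variables from left to right, we see that the condition on $F^-$ has probability at most $16^{-|F^-|}$. Revealing them from right to left, we see that the condition on $F^+$ has probability at most $16^{-|F^+|}$. One of the two sets has at least $s/2$ elements, and there are $2^s$ partitions. So the conditional probability is at most $2^s4^{-s}=2^{-s}$. Finally, $\E\,2^{-s}=(1-\theta/2)^{|F|}$.
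\end{proof}

We now treat the blocks in order, starting with reference $0$. In each block we make two scans, always using the current reference.
\begin{enumerate}
\item Test the windows from left to right until one passes. It becomes the reference.
\item If one passed, test the windows of the block lying to its right, from right to left, until one passes. It becomes the reference.
\end{enumerate}
A scan also stops when it runs out of windows. No window is tested twice.

Call the windows that passed \emph{cuts}. There are at most $2m$ of them, and they are found in increasing order. Deleting their loops $\zeta_{J_i}$ splits $w$ into pieces. A piece between two cuts of the same block $w_j$ has depth at most $D(w_j)$. The other pieces, at most $m+1$ in number, are called \emph{gaps}. Applying~\eqref{cut} at the successive cuts gives
\begin{equation}\label{defect}
\Delta\le2mC_0+\sum_{G\text{ gap}}D(G).
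\end{equation}
Let $z(G)$ be the number of windows, other than cuts, contained in the gap $G$. All of them were tested and failed. Apart from these windows, a gap contains only remainders and parts of at most two cuts. Hence
\begin{equation}\label{totallength}
\sum_G|G|\le H\sum_Gz(G)+5Hm .
\end{equation}
If all blocks have length at least $H$, then each remainder follows a window, so
\begin{equation}\label{gaplength}
|G|\le3H(z(G)+1).
\end{equation}

\begin{proposition}\label{prop:gaps}
There is $C$, independent of the times $t_j$, such that
\begin{equation}\label{global}
\E_x\exp\Big(\beta\sum_Gz(G)\Big)\le C^m .
\end{equation}
If all blocks have length at most $2N$, then for all $\psi\ge0$ and $Z\ge0$,
\begin{align}
\E_x\prod_G\big(1+\psi(z(G))\big)&\le\Big(1+N^2\sum_{z\ge0}\psi(z)e^{-3\beta z}\Big)^{m+1},\label{local}\\
\Pp_x\Big(\max_Gz(G)\ge Z\Big)&\le CmN^2e^{-3\beta Z}.\label{longest}
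\end{align}
\end{proposition}

\begin{proof}
Let $n_1,\ldots,n_{2m}$ be the numbers of failures in the $2m$ scans. They determine which tests failed, together with their references. By Lemma~\ref{lem:tests}, each possible list has probability at most $e^{-3\beta\sum n_i}$. Since $\sum z(G)\le\sum n_i$, the expectation in~\eqref{global} is at most $(1-e^{-2\beta})^{-2m}$.

Next, describe a gap by the triple $(b',b,z)$. Here $b$ is the cut at which it starts, $b'$ is the first cut in the block of $b$, and $z=z(G)$. For the initial gap put $b'=b=0$. The triple determines $z$ failed tests, namely those of the windows $b+1,\ldots,b+z$. Their reference is $b'$ if they lie in the block of $b$, and $b$ otherwise.

Distinct gaps involve disjoint sets of failed windows. So, by Lemma~\ref{lem:tests}, the probability that several given triples all occur is at most the product of the corresponding numbers $e^{-3\beta z}$. Apart from the initial gap, at most one gap starts in each block. For a given block and a given $z$ there are at most $N^2$ triples. Expanding the product gives~\eqref{local}, and a union bound gives~\eqref{longest}.
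\end{proof}

\section{Large deviations estimates}\label{ldt}

\subsection{Strongly irreducible cocycles}
Let $D_n=-\log\norm{B^n}$ and $\chi=-L_1(B)$.

\begin{proposition}\label{prop:hoeffding}
A strongly irreducible Diophantine cocycle satisfies~\eqref{hoeffding}.
\end{proposition}

\begin{proof}
We have $D(G)\le C|G|$. By~\eqref{defect}, \eqref{totallength} and~\eqref{global}, there is $s_0\in(0,1]$ such that, for every choice of $m$ blocks,
\begin{equation}\label{expdefect}
\E_xe^{s_0\Delta}\le e^{Cm}.
\end{equation}

\emph{The mean.} With $m=2$ we get $0\le\E D_{n+n'}-\E D_n-\E D_{n'}\le C$. Fekete's lemma then gives $|\E D_n-n\chi|\le C$. We also get $\E_yD_n\le\E_yD_{n-j}+C(j+1)$ for $0\le j\le n$. Let $\tau$ be the hitting time of $y$. Discarding the first $\min(\tau,n)$ steps and using the strong Markov property, we obtain
$$\E_xD_n\ge\E_yD_n-C(\E_x\tau+1).$$
Since $\E D_n$ is an average of the $\E_xD_n$, it follows that
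\begin{equation}\label{mean}
|\E_xD_n-n\chi|\le C\qquad\text{for all } x,n .
\end{equation}

\emph{The variance.} Let $v_n=\max_x\operatorname{Var}_x(D_n)^{1/2}$. Write $D_{n+n'}=D_n+D'+\Delta$, where $D'$ is the depth of the second block. Let $\bar D'$ be the conditional expectation of $D'$ given the first $n$ steps. Then $D'-\bar D'$ is orthogonal to $D_n$. Moreover, $\bar D'-n'\chi$ and $\Delta$ are bounded in $L^2$ by~\eqref{mean} and~\eqref{expdefect}. Thus
$$v_{n+n'}\le(v_n^2+v_{n'}^2)^{1/2}+C .$$
So $V_j=\max_{n\le2^j}v_n$ satisfies $V_{j+1}\le\sqrt2\,V_j+C$, and hence $v_n\le C\sqrt n$.

\emph{Exponential moments.} Let $0<|s|\le s_0/2$ and $N=\lceil1/|s|\rceil$. For $t\le N$, the variable $Y=D_t-t\chi$ satisfies $|sY|\le C$. By the two previous steps,
$$\E_xe^{2sY}\le1+2|s|\,|\E_xY|+Cs^2\,\E_xY^2\le e^{C|s|}.$$
Divide $[0,n]$ into $m\le1+n|s|$ blocks of length at most $N$. By the Markov property,
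$$\E\exp\Big(2s\Big(\sum_jD(w_j)-n\chi\Big)\Big)\le e^{C|s|m}.$$
By~\eqref{expdefect} and Jensen's inequality, $\E e^{2|s|\Delta}\le e^{C|s|m}$. The Cauchy--Schwarz inequality now gives
$$\E e^{s(D_n-n\chi)}\le e^{C|s|m}\le Ce^{Cs^2n}.$$
Since $|D_n-n\chi|\le Cn$, only bounded values of $\ep$ matter. Chebyshev's inequality with $s=\pm c\ep$, for a small $c$, proves~\eqref{hoeffding}.
\end{proof}

\begin{proposition}\label{prop:speed}
Let $B$ be strongly irreducible, with $\chi<\infty$ and $\ell(n)/\log n\to\infty$. For each $\ep>0$ there is $c>0$ such that, for large $n$,
$$\Pp\big(D_n>n(\chi+4\ep)\big)\le e^{-c\,\ell(n)} .$$
\end{proposition}

\begin{proof}
Since $\ell(\Phi(n))\le n$, the hypothesis implies $\log\Phi(n)=o(n)$. Put $\phi(z)=\Phi(3H(z+1))$, so that $\phi(z)=e^{o(z)}$. Fix $N\ge H$ so large that, with $R=\lceil3\beta^{-1}\log N\rceil$,
\begin{gather}
\E_xD_t\le t(\chi+\ep)\quad\text{for all } x \text{ and all } t\ge N,\label{N1}\\
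2C_0+2\phi(R)+4\le\ep N,\qquad N^2\sum_{z>R}\phi(z)e^{-2\beta z}\le1 .\label{N2}
\end{gather}
Condition~\eqref{N1} can be met because $D_t/t\to\chi$ in $L^1$, by Kingman's theorem.

Divide $[0,n]$ into $m=\lfloor n/N\rfloor$ blocks with lengths in $[N,2N)$. Their depths are bounded by $\Phi(2N)$. By~\eqref{N1} and Azuma's inequality, $\sum_jD(w_j)\le n(\chi+2\ep)$ outside an event of probability $e^{-cn}$.

It remains to estimate the right hand side of~\eqref{defect}. By~\eqref{gaplength} we have $D(G)\le\phi(z(G))$. We separate three kinds of gaps.

The gaps with $z\le R$, together with the term $2mC_0$, contribute at most $\ep n$, by~\eqref{N2}.

A gap with $\phi(z)\ge n$ satisfies $3H(z+1)\ge\ell(n)$. By~\eqref{longest}, such a gap exists with probability at most $Cn\,e^{-\beta\ell(n)/H}$. This is at most $e^{-c\ell(n)}$ for large $n$.

Let $S$ be the sum of $\phi(z(G))$ over the remaining gaps, for which $z>R$ and $\phi(z)<n$. For such $z$, apply~\eqref{repeat} to a deepest path of length $3H(z+1)$. It gives $\ell(n)\le14Hzn/\phi(z)$. Thus
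$$s:=\frac{\beta\,\ell(n)}{14Hn}\qquad\text{satisfies}\qquad s\phi(z)\le\beta z .$$
Put $\psi(z)=e^{s\phi(z)}-1$ for these $z$, and $\psi(z)=0$ otherwise. Then $\psi(z)\le s\phi(z)e^{\beta z}$, so~\eqref{local} and~\eqref{N2} give $\E e^{sS}\le e^{s(m+1)}\le e^{s\ep n/2}$. Hence
$$\Pp(S>\ep n)\le e^{-s\ep n/2}=e^{-c\,\ell(n)} .$$
Since $\ell(n)\le n$ and $\ell(n)\to\infty$, adding the three probabilities completes the proof.
\end{proof}

\subsection{General cocycles}\label{general}
Upward deviations need no hypothesis, as the next standard lemma shows.

\begin{lemma}\label{lem:upper}
For any graph cocycle $B$ and any real $L'>L_1(B)$ there are $C,s>0$ such that $\Pp(\log\norm{B^n}>nL'+t)\le Ce^{-st}$ for all $n\ge1$, $t\ge0$.
\end{lemma}

\begin{proof}
Let $Y_N=\max(\log\norm{B^N}-NL',-N)$. Then $Y_N/N$ is bounded and converges almost surely to a negative constant. So for some $N$ we have $\E_xY_N<0$ for all $x$, and then $\E_xe^{sY_N}\le1$ for a small $s>0$. Submultiplicativity and the Markov property give $\E\norm{B^n}^s\le Ce^{snL'}$.
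\end{proof}

Let $B^{(1)},\ldots,B^{(q)}$ be the factors of $A$. For an interval $I$ of steps, let $f_j(I)\le0$ be the log-norm of the product of $B^{(j)}$ along $I$, with $f_j(\emptyset)=0$. We claim that
\begin{equation}\label{triangular}
\max_jf_j((0,n])\le\log\norm{A^n}\le q\log(n+2)+\max\sum_{j=1}^qf_j(I_j),
\end{equation}
where the last maximum is over disjoint intervals $I_1,\ldots,I_q\subset(0,n]$ of total length at least $n-q$.

Indeed, write the matrices in block triangular form with respect to orthogonal decompositions of the fibers. The first inequality is then clear. The product $A^n$ is a sum over monotone sequences of block indices, and there are at most $(n+2)^q$ of these. In each term fewer than $q$ steps are off the diagonal, and those steps have norm at most one. This gives the second inequality.

Choose real numbers $L'_j>L_1(B^{(j)})$ and $\eta>0$. By Lemma~\ref{lem:upper}, outside an event of probability $Cn^2e^{-cn}$,
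\begin{equation}\label{good}
f_j(I)\le|I|L_j'+\eta n\qquad\text{for all } j \text{ and all intervals } I\subset(0,n].
\end{equation}
Together with~\eqref{triangular}, this gives the classical formula $L_1(A)=\max_jL_1(B^{(j)})$ (cf.~\cite{Hen84}). From now on $L:=L_1(A)$ is finite, so the leading factors have no null paths.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
(a) Upward deviations are exponentially rare by Lemma~\ref{lem:upper}. For downward deviations, use $\norm{A^n}\ge\norm{B^n}$, items (i) and (iii) of Lemma~\ref{lem:lift}, and Proposition~\ref{prop:speed} applied to $\tilde B$.

(b) We saw after~\eqref{repeat} that $\ell(n)=o(n)$. Choose $g\in(0,1]$ so that all nonleading factors have exponent less than $L-g$, and put $\eta=g/(16q)$. We use~\eqref{good} with $L'_j=L+\eta$ for the leading factors and $L'_j=L-g$ for the others.

Join one deep path for each leading factor. This produces a path $w$ with $|w|\le C\ell(n)$ and
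$$\norm{B^{(j)}_w}\le e^{(L-1)n}\qquad\text{for all leading } j .$$
Let $h=\lfloor n/(16q)\rfloor$. For large $n$ we have $|w|+\kappa\le h$, and $(0,n]$ contains at most $32q$ intervals of the form $(ih,(i+1)h]$. The walk traverses $w$ during each of them with probability at least
$$p_*^{\,32q(|w|+\kappa)}\ge e^{-C\ell(n)} .$$
Since $\ell(n)=o(n)$, this event and~\eqref{good} hold together with probability at least $\frac12e^{-C\ell(n)}$. Suppose that both hold, and consider intervals $I_j$ as in~\eqref{triangular}.

If $|I_j|\ge2h$ for some leading $j$, then $I_j$ contains a copy of $w$, and the sum in~\eqref{triangular} is at most $(L-1)n$. Otherwise the leading intervals have total length at most $n/8$, so the others have total length at least $n/2$. By~\eqref{good} the sum is then at most
$$(n-q)L-\frac{gn}2+2q\eta n=(n-q)L-\frac{3gn}8 .$$
In both cases $\log\norm{A^n}<n(L-g/4)$ for large $n$. So we may take $\ep_0=g/4$.
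\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Item (a) follows from Theorem~\ref{thm:speed}, since a Diophantine factor has $\ell_B(n)\ge cn$.

For (b), Lemma~\ref{lem:lift} and Proposition~\ref{prop:hoeffding} show that each leading factor satisfies~\eqref{hoeffding}. By~\eqref{triangular}, this bounds the downward deviations of $A$.

For the upward ones, note that every factor satisfies
$$\Pp\big(f_j(I)>|I|L+t\big)\le Ce^{-ct^2/|I|}\qquad(t>0).$$
For a nonleading factor this follows from Lemma~\ref{lem:upper}, because the event is empty unless $t\le|L|\,|I|$.

Let $2^h\le n<2^{h+1}$ and $t\ge\sqrt n$. For $0\le i\le h$, there are fewer than $2^{i+1}$ dyadic intervals of length $2^{h-i}$ in $(0,n]$. The probability that, for some $i$ and $j$, one of them has $f_j(I)>|I|L+2^{-i/4}t$ is at most
$$C\sum_{i\ge0}2^{i}\exp\big(-c\,2^{i/2}t^2/n\big)\le Ce^{-ct^2/n}.$$
Every interval in $(0,n]$ is a disjoint union of dyadic intervals, with at most two of each length. So outside this event, subadditivity gives $f_j(I)\le|I|L+Ct$ for all $I$ and $j$. By~\eqref{triangular} we then have $\log\norm{A^n}\le nL+Ct$. This proves~\eqref{hoeffding} when $\ep\ge Cn^{-1/2}$. For smaller $\ep$ it holds trivially after enlarging $C$.
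\end{proof}

\section{Typical cocycles}\label{typical}

\subsection{A condition on eigenvalues}
Lower bounds on eigenvalues, unlike lower bounds on norms, pass to the factors.

\begin{lemma}\label{lem:eigen}
Suppose that there is $C$ with the following property. Every path $w$ is contained in a nonempty loop $\gamma$ with $|\gamma|\le|w|+C$, such that $A_\gamma$ is not nilpotent and all its nonzero eigenvalues have modulus at least $e^{-C|\gamma|}$. Then $L_1>-\infty$ and~\eqref{hoeffding} holds.
\end{lemma}

\begin{proof}
If every factor had a null path, then $A_\gamma$ would be nilpotent for any loop $\gamma$ containing all of these paths. So some factor has no null path.

Let $B$ be any such factor, and let $w$ and $\gamma$ be as in the statement. Then $B_\gamma$ is not nilpotent, and its eigenvalues are eigenvalues of $A_\gamma$. Hence $\norm{B_w}\ge\norm{B_\gamma}\ge e^{-C|\gamma|}$, and $B$ is Diophantine. It follows that $L_1>-\infty$ and that every leading factor is Diophantine. Now apply Theorem~\ref{thm:criterion}(b).
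\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rankone}]
Clearly (ii) implies (iii). By Theorem~\ref{thm:criterion}(a), (iii) implies (i), because $\norm{A_w}\ge\norm{B_w}$ for each factor $B$.

Assume (i). If $A$ is irreducible, then (ii) follows from Theorem~\ref{thm:criterion}(b). If some edge has rank one, complete any given path to a loop $\gamma$ through that edge. Then $A_\gamma$ has at most one nonzero eigenvalue, and its spectral radius is $\lim_j\norm{A_\gamma^j}^{1/j}\ge e^{-C|\gamma|}$. So Lemma~\ref{lem:eigen} applies.
\end{proof}

\subsection{Parameter elimination}
Call a subset of a manifold \emph{thin} if its Hausdorff codimension is at least one. Countable unions of thin sets are thin, and so is the zero set of a nonzero polynomial.

Order the symbols so that $r_1\ge\cdots\ge r_k$. Write $A_i=U_iV_i$, where $U_i$ is a $d\times r_i$ matrix and $V_i$ is an $r_i\times d$ matrix. The entries of all the $U_i$ and $V_i$ form a parameter in $\R^\nu$, with $\nu=2d\sum r_i$. The parameters of full rank map onto $\Mr$ by a submersion, which is locally a projection. Since $\dim_H(Z\times[0,1]^m)\ge\dim_HZ+m$, a subset of $\Mr$ with thin preimage is thin. It therefore suffices to discard thin sets of parameters.

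We use the following case of a theorem of Wongkew~\cite{Won93}. Let $Q$ be a nonzero polynomial on $\R^\nu$ of degree at most $m$, and let $0<\rho\le1$. The points of a fixed ball which are within distance $\rho$ of $\{Q=0\}$ have volume at most $Cm^\nu\rho$, where $C$ depends only on $\nu$ and the ball. Consequently, they can be covered by $C'm^\nu\rho^{1-\nu}$ balls of radius $\rho$.

For a word $w=(i_1,\ldots,i_n)$, admissible or not and possibly empty, write $A_w=A_{i_n}\cdots A_{i_1}$.

\begin{proposition}\label{prop:det}
For $1\le j\le k$, let $\mathcal P_j$ be the set of parameters for which there is $C$ such that
\begin{equation}\label{det}
|\det(V_jA_wU_j)|\ge e^{-C(|w|+1)}
\end{equation}
for all words $w$ in the symbols $1,\ldots,j$. The complement of $\mathcal P_j$ is thin.
\end{proposition}

\begin{proof}
Splitting $w$ at the occurrences of $j$ writes $V_jA_wU_j$ as a product of matrices $V_jA_{w'}U_j$. Here the words $w'$ avoid $j$, and $\sum(|w'|+1)=|w|+1$. So it is enough to check~\eqref{det} for words in the symbols less than $j$. In particular, $\mathcal P_1=\{\det(V_1U_1)\ne0\}$.

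Let $j>1$ and $r=r_j$. By induction, it suffices to show that $\mathcal P_{j-1}\setminus\mathcal P_j$ is thin. Below, $w$ is a word in the symbols less than $j$, and $n=|w|+1$.

At a point of $\mathcal P_{j-1}$, the product of the $r_{j-1}$ largest singular values of $A_w$ is at least $e^{-Cn}$. Since $r\le r_{j-1}$, there is an integer $C_1$ such that, for every $w$,
\begin{equation}\label{minor}
\text{some } r\times r \text{ minor of } A_w \text{ has modulus greater than } e^{-C_1n}.
\end{equation}
Fix $C_1$ and a ball. Let $Y$ be the set of parameters in this ball which satisfy~\eqref{minor} for every $w$ and do not belong to $\mathcal P_j$. It is enough to prove that $Y$ is thin.

Let $K>C_1$ and $\rho_n=e^{-(K-C_1)n/(2r)}$. Given $y\in Y$, there is $w$ such that the polynomial $Q_0=\det(V_jA_wU_j)$ satisfies $|Q_0(y)|\le e^{-Kn}$. This polynomial has degree at most $2dn$. Since $w$ avoids $j$, it is linear in each row of $V_j$ and in each column of $U_j$.

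Differentiating once in a suitable entry of each of these rows and columns, we obtain polynomials $Q_0,Q_1,\ldots,Q_{2r}$, the last of which is the minor in~\eqref{minor}. Thus
$$|Q_0(y)|<\rho_n^{2r}\,|Q_{2r}(y)| .$$
So for some $l<2r$ we have $|Q_l(y)|<\rho_n|Q_{l+1}(y)|$. Now $Q_l$ is an affine function of one of the coordinates, with slope $Q_{l+1}$. Hence $Q_l$ is a nonzero polynomial, and $y$ is within distance $\rho_n$ of its zero set.

For each $n$, at most $Ck^n$ polynomials arise in this way. By Wongkew's bound, for any $\eta>0$ the $(\nu-1+\eta)$-dimensional Hausdorff content of $Y$ is at most
$$C\sum_{n\ge1}k^nn^\nu\rho_n^{\,\eta}.$$
This tends to $0$ as $K\to\infty$. Therefore $\dim_HY\le\nu-1$.
\end{proof}

From now on $o=k$ and $r=r_k$. For a loop $\gamma$ at $o$ whose intermediate vertices form the word $w$, put
$$G_\gamma:=V_oA_wU_o\in\Mat_r(\R).$$
On $\mathcal P_k$ we have $|\det G_\gamma|\ge e^{-C|\gamma|}$, and hence
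\begin{equation}\label{inverse}
\max\big(\norm{G_\gamma},\norm{G_\gamma^{-1}}\big)\le e^{C|\gamma|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Take a parameter in $\mathcal P_k$, a set which does not depend on $P$. Every path $w$ lies in a loop $\gamma$ at $o$ of length at most $|w|+2k$. The nonzero eigenvalues of $A_\gamma$ are the eigenvalues of $G_\gamma$. By~\eqref{inverse}, Lemma~\ref{lem:eigen} applies.

Suppose instead that the entries are algebraic and that there are no null paths. Then no $A_\gamma$ is nilpotent. Choose an integer $b\ge1$ such that all $bA_i$ have entries in the ring of integers of a number field. A nonzero eigenvalue of $b^{|\gamma|}A_\gamma$ is an algebraic integer of bounded degree. Its conjugates are eigenvalues of the conjugate products, so they have modulus at most $e^{C|\gamma|}$. The product of all the conjugates is a nonzero integer. Hence the eigenvalue has modulus at least $e^{-C|\gamma|}$, and Lemma~\ref{lem:eigen} applies again.
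\end{proof}

\begin{remark}
If $d\ge2$ and $r=1$, as in~\cite{DDGK2}, the bound on the dimension of $\mathscr N$ is attained. Indeed, for a simple loop $\gamma$ at $o$, the equation $G_\gamma=0$ holds on a hypersurface of $\Mr$, and there $A_\gamma^2=0$. We do not know the dimension of the exceptional set when $2\le r<d$.
\end{remark}

\subsection{Central limit theorem}
We use the following result of Benoist and Quint~\cite[Theorem 1.1]{BQ16}. Let $g_1,g_2,\ldots$ be i.i.d.\ in $\mathrm{GL}_r(\R)$, with first exponent $\lambda_1$, and suppose that $\log\max(\norm{g_1},\norm{g_1^{-1}})$ is square integrable. Assume that the semigroup generated by their support preserves no finite union of nonzero proper subspaces and is unbounded in $\mathrm{PGL}_r(\R)$. Then $(\log\norm{g_j\cdots g_1}-j\lambda_1)/\sqrt j$ converges in law to a centered Gaussian of positive variance.

Since $P$ is primitive and $k\ge2$, there are two first return loops at $o$ of different lengths $n_1>n_2$. Let $X_1,X_2$ be the corresponding matrices $G_\gamma$.

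\begin{lemma}\label{lem:generic}
Outside a thin set of parameters the following holds. If $r=1$, then $X_1^{2n_2}\ne X_2^{2n_1}$. If $r\ge2$, then $X_1,X_2$ are invertible, preserve no finite union of nonzero proper subspaces, and generate an unbounded semigroup in $\mathrm{PGL}_r(\R)$.
\end{lemma}

\begin{proof}
Allow complex parameters for a moment, and let $S,T\in\mathrm{GL}_r(\mathbb C)$. Since $r_i\ge r$, we can arrange that $A_i=\operatorname{diag}(T,0)$ for $i\ne o$, that $U_o=\binom I0$ and that $V_o=(S\ \,0)$. Then
$$(X_1,X_2)=(ST^{n_1-1},ST^{n_2-1}).$$
Invertible complex matrices have roots of all orders, so every pair of invertible matrices is obtained. Thus a nonzero polynomial in $(X_1,X_2)$ is a nonzero polynomial in the parameters. It remains to see that the bad pairs lie in countably many proper algebraic sets. This is clear for $r=1$, so let $r\ge2$ and let $X_1,X_2$ be invertible.

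If they preserve a finite union of nonzero proper subspaces, then for some $m\ge1$ the matrices $X_1^m,X_2^m$ have a common nontrivial invariant subspace. The $r^2$ matrices $X_1^{mi}X_2^{mj}$, $0\le i,j<r$, are then linearly dependent. This is an algebraic condition. It fails when $X_1^m$ is diagonal with distinct entries and $X_2^m$ is a cyclic permutation matrix.

If the semigroup is bounded in $\mathrm{PGL}_r(\R)$, its closure is a compact group. So $X_1$ and $X_2$ are similarities for a common inner product. Such pairs form a semialgebraic set of dimension at most
$$\frac{r(r+1)}2-1+r(r-1)+2<2r^2,$$
and this set lies in a proper algebraic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take a parameter in $\mathcal P_k$ which satisfies Lemma~\ref{lem:generic}. The excluded set depends only on the graph of $P$, and there are finitely many graphs. We prove the CLT under each $\Pp_x$. For $a\le b$ put
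$$F(a,b):=\log\norm{A_{\omega_b}\cdots A_{\omega_{a+1}}}-(b-a)L_1 .$$
This is a subadditive function of the interval $(a,b]$.

Let $T_0<T_1<\cdots$ be the positive times at which the walk is at $o$, and let $\gamma_j$ be the loop between $T_{j-1}$ and $T_j$. These loops are i.i.d., and their lengths have exponential tails and a mean $\bar\tau$. We have
$$A^{T_j}=U_o\,G_{\gamma_j}\cdots G_{\gamma_1}\,Y,\qquad Y=V_oA_{\omega_{T_0-1}}\cdots A_{\omega_1}.$$
The matrix $U_o$ is injective and $Y$ is surjective, because $YU_o$ is invertible by~\eqref{det}. Put $g_j=e^{-L_1|\gamma_j|}G_{\gamma_j}$. Then $F(0,T_j)-\log\norm{g_j\cdots g_1}$ is almost surely bounded in $j$. In particular, the $g_j$ have first exponent zero. By~\eqref{inverse} they satisfy the second moment condition. We claim that
\begin{equation}\label{induced}
F(0,T_j)/\sqrt j\stackrel d\to\mathcal N(0,\sigma_0^2)\qquad\text{for some }\sigma_0>0 .
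\end{equation}
For $r\ge2$ this follows from Lemma~\ref{lem:generic} and the theorem of Benoist and Quint. For $r=1$ it is the classical CLT, since $\log|g_1|$ has mean zero and, by Lemma~\ref{lem:generic}, is not identically zero.

Put $j_\pm=\lfloor n/\bar\tau\pm n^{2/3}\rfloor$. With probability tending to one,
$$n-Cn^{2/3}\le T_{j_-}\le n\le T_{j_+}\le n+Cn^{2/3}.$$
By~\eqref{hoeffding} and a union bound, with probability tending to one we also have $F(a,b)\le n^{2/5}$ for all $a\le b$ in this range. Subadditivity then gives
$$F(0,T_{j_+})-n^{2/5}\le F(0,n)\le F(0,T_{j_-})+n^{2/5}.$$
After division by $\sqrt n$, both outer terms converge in law to $\mathcal N(0,\sigma_0^2/\bar\tau)$, by~\eqref{induced}. Hence so does $F(0,n)/\sqrt n$.

Finally, the CLT gives $c_2>0$ such that $\Pp_x(F(0,N)<-2\sqrt N)\ge c_2$ for all $x$ and all large $N$. For small $\ep$, take $N=\lceil\ep^{-2}\rceil$. By the Markov property and subadditivity, with probability at least $c_2^{\,n/N}\ge e^{-C\ep^2n}$ we have
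$$F(0,n)\le-2\sqrt N\,\lfloor n/N\rfloor+|L_1|N .$$
The right hand side is less than $-\ep n$ for large $n$.
\end{proof}

\begin{example}\label{example}
Fix $\alpha\in(0,1)$. Let $m_1=4$, $m_{j+1}=2^{\lceil m_j^{1/\alpha}\rceil}$ and $x=\sum_j1/m_j$. Consider a Bernoulli cocycle, presented with one vertex, in which $A_1=\operatorname{diag}(1,0)$ and $A_2$ is the rotation by $\vartheta=\pi x/2$. It is irreducible. Before normalization, the norm of a word is the product of the numbers $|\cos m\vartheta|$, where $m$ runs over the lengths of its interior runs of $2$'s. Moreover $|\cos m\vartheta|\asymp\dist(mx,2\Z+1)$.

The $j$-th partial sum of $x$ is an odd multiple of $1/m_j$, and the tail is at most $2/m_{j+1}$. Hence
\begin{gather*}
\dist(m_jx,2\Z+1)\le\frac{2m_j}{m_{j+1}},\\
\dist(mx,\Z)\ge\frac1{2m_{j+1}}\qquad\text{for } m_j\le m<m_{j+1}.
\end{gather*}
So $-\log|\cos m\vartheta|\le Cm^{1/\alpha}$ for all $m$, and this order is attained at $m=m_j$ for large $j$. Since the lengths of runs have geometric tails, $L_1>-\infty$. Also $\ell(n)\ge cn^\alpha$ for all $n$, while $\ell(n)\le Cn^\alpha$ for infinitely many $n$.

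By Theorem~\ref{thm:speed}, for small $\ep$ we have $\Pp(\Dev_n(\ep))\le e^{-cn^\alpha}$ for all large $n$, and $\Pp(\Dev_n(\ep))\ge e^{-Cn^\alpha}$ for infinitely many $n$. Taking $\alpha<1/3$ shows that even the estimate of~\cite{DDGK2} can fail for a cocycle with finite exponent.

The cocycle with matrices $\operatorname{diag}(A_i,\delta)$, where $0<\delta<e^{L_1}$, is Diophantine but has the same leading factor. Thus Theorem~\ref{thm:criterion} has to be stated in terms of the factors.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMS95} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem{BM26} P. G. Barrientos and D. Malicet, \emph{Limit theorems for random matrix products with a simple top Lyapunov exponent}, arXiv:2610.12678.

\bibitem{BQ16} Y. Benoist and J.-F. Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. 44 (2016), 1308--1340.

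\bibitem{BoMo15} J. Bochi and I. D. Morris, \emph{Continuity properties of the lower spectral radius}, Proc. Lond. Math. Soc. 110 (2015), 477--509.

\bibitem{Bou88} P. Bougerol, \emph{Th\'eor\`emes limite pour les syst\`emes lin\'eaires \`a coefficients markoviens}, Probab. Theory Related Fields 78 (1988), 193--221.

\bibitem{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem{DDGK1} P. Duarte, M. Dur\~aes, T. Graxinha and S. Klein, \emph{Random 2D linear cocycles I: dichotomic behavior}, arXiv:2503.21050.

\bibitem{DDGK2} P. Duarte, M. Dur\~aes, T. Graxinha and S. Klein, \emph{Random 2D linear cocycles II: statistical properties}, arXiv:2505.00146.

\bibitem{DK20} P. Duarte and S. Klein, \emph{Large deviations for products of random two dimensional matrices}, Comm. Math. Phys. 375 (2020), 2191--2257.

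\bibitem{FK60} H. Furstenberg and H. Kesten, \emph{Products of random matrices}, Ann. Math. Statist. 31 (1960), 457--469.

\bibitem{Gou22} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

\bibitem{Hen84} H. Hennion, \emph{Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes}, Z. Wahrsch. Verw. Gebiete 67 (1984), 265--278.

\bibitem{LP82} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{MS20} P. Mathieu and A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020), 961--1036.

\bibitem{Mor15} I. D. Morris, \emph{Generic properties of the lower spectral radius for some low-rank pairs of matrices}, arXiv:1510.00209.

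\bibitem{Pen24} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.

\bibitem{Pen26} A. P\'eneau, \emph{Convergence to stable laws for products of random matrices}, arXiv:2601.04863.

\bibitem{Won93} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993), 177--184.

\end{thebibliography}

\end{document}
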